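\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\vev}[1]{\langle#1\rangle}

\begin{document}

\title{Inhomogeneous magnetic catalysis in the (2+1)-dimensional Gross--Neveu model with Zeeman interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-$N$ ground state of the (2+1)-dimensional Gross--Neveu model in a tilted magnetic field $\vec B$ is studied without assuming that the chiral condensate is constant. We derive bounds on the renormalized thermodynamic potential that hold for condensates of arbitrary amplitude and period. They show that chiral symmetry is never permanently restored as $|\vec B|\to\infty$ at $B_\perp\ne0$. At every coupling, the symmetric phase alternates infinitely many times with inhomogeneous phases, which appear when the Zeeman energy $\nu$ crosses a Landau level. The relative width of the $n$th inhomogeneous window is of order $n^{-2/3}$, and at weak coupling our two bounds on the width differ by less than 10\%. For an in-plane field, which acts as a chemical potential, a crystal of two-dimensional solitons lies below all homogeneous states near $\nu=M_0$, where $M_0$ is the vacuum fermion mass. This phase survives removal of the cutoff, contrary to the expectation based on stability analyses. The symmetric phase is proved to be the global minimum for $\nu>6M_0$.
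\end{abstract}

\maketitle

\section{Introduction}

Gross--Neveu (GN) models \cite{gn} in 2+1 dimensions are solvable examples of dynamical symmetry breaking, and they describe planar materials with Dirac quasi-particles. A perpendicular magnetic field $B_\perp$ breaks their chiral symmetry at arbitrarily weak coupling. This is the magnetic catalysis effect \cite{klimenko,gms}.

The Zeeman interaction competes with this effect. Klimenko and Zhokhov \cite{kz} studied the competition in a tilted field at zero temperature and large $N$ (see also \cite{ramos}). They found that at subcritical coupling the symmetry is always restored as $|\vec B|\to\infty$, that tilting $\vec B$ also restores it, and that below a coupling $g_c$ the field does not break it at all. At supercritical coupling they obtained the phase portrait numerically. In all of this the condensate is taken to be constant in space, as it is in later analytical work on the magnetized model \cite{kneur,lenz,mauldin}.

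The Zeeman energy acts as a chemical potential, so this assumption needs to be checked. At $B_\perp=0$ the evidence has so far supported it. One-dimensional kink crystals are at best degenerate with the homogeneous state \cite{urlichs}. The modulated phases seen on the lattice shrink away in the continuum limit \cite{narayanan,buballa}, and the bosonic two-point function shows no instability \cite{buballa,pannullo}. As stressed in \cite{buballa}, these tests do not exclude a first order transition to a general two-dimensional modulation. At $B_\perp\ne0$, simulations with one flavor found no inhomogeneity \cite{lenz}. On the other hand, charge density waves in partly filled Landau levels are well known for electrons with Coulomb interaction \cite{cdw}, and the mechanism of Sec.~IV is of the same kind.

In the present paper we allow all static periodic condensates. We prove that the homogeneous phase portrait fails both at $B_\perp\ne0$ and at $B_\perp=0$. We also find regions in which a homogeneous state is the minimum among all such condensates. Both kinds of statement are needed to establish an infinite sequence of phase transitions.

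In Sec.~II we define the thermodynamic potential (TDP) and derive a general lower bound on it. The in-plane field is treated in Sec.~III and the tilted field in Sec.~IV. The results are collected in Sec.~V.

\section{The model and its thermodynamic potential}

The Lagrangian is that of \cite{kz},
\begin{equation}
L=\sum_{k=1}^2\bar\psi_{ka}\big[\gamma^0i\partial_t+\gamma^1i\nabla_1+\gamma^2i\nabla_2+\mu_k\gamma^0\big]\psi_{ka}
+\frac GN\Big(\sum_{k=1}^2\bar\psi_{ka}\psi_{ka}\Big)^2 ,
\end{equation}
with four-component spinors, $a=1,\dots,N$ and $\mu_{1,2}=\pm\nu$. Throughout, $\nu=\mu_B|\vec B|$ and $b=eB_\perp\ge0$. The letter $C$ denotes numerical constants, and $x_+=\max(x,0)$.

\subsection{The TDP of an inhomogeneous condensate}

Let the condensate $\sigma(\vec x)=\sum_q\sigma_qe^{i\vec q\cdot\vec x}$ be smooth and periodic with respect to an arbitrary lattice. We write $\vev{\cdot}$ for the spatial average and $\Tr$ for the trace per unit area. The one-particle Hamiltonian splits into the blocks $h_0\pm V$, where
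\[
h_0=\tau_1\pi_1+\tau_2\pi_2,\qquad \pi_j=-i\nabla_j,\qquad V=\sigma\tau_3 ,
\]
and $\tau_j$ are Pauli matrices. The spectra of the two blocks differ by a sign. The density of states of $h_0$ is $\rho(d\lambda)=|\lambda|d\lambda/2\pi$ at $b=0$. At $b>0$ it has the weight $b/2\pi$ at each level $\lambda_j={\rm sign}(j)\sqrt{2|j|b}$, $j\in\mathbb Z$.

To regularize, we take a smooth even function $\chi(s)$ which equals 1 for $|s|\le1$, decreases with $|s|$ and vanishes for $|s|\ge2$. Put $V_\Lambda=\chi(h_0/\Lambda)V\chi(h_0/\Lambda)$. The leading-order TDP, measured from its value at $\sigma=0$, is
\begin{equation}
\Omega[\sigma]=\lim_{\Lambda\to\infty}\Big\{\frac{\vev{\sigma^2}}{4G}-\sum_\pm\Tr\big(|h_0\pm V_\Lambda-\nu|-|h_0-\nu|\big)\Big\},\qquad
\frac1{4G}=\frac1{\pi g}+\frac\Lambda\pi\int_0^\infty\chi^4ds .
\label{tdp}
\end{equation}
The sum over $\pm$ equals $2\Tr[\max(|h_0+V_\Lambda|,\nu)-\max(|h_0|,\nu)]$. For constant $\sigma=M$ one recovers the TDP of \cite{kz} with the same $g$. In particular, at $b=\nu=0$ it is
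\[
U(M)=\frac{M^2}{\pi g}+\frac{2|M|^3}{3\pi},
\]
and at $g<0$ the vacuum mass is $M_0=-1/g$. We call the ground state \emph{inhomogeneous} if some $\sigma$ has a lower TDP than every constant. Chiral symmetry is then broken.

Let $P(d\lambda)$ be the spectral projectors of $h_0$, and define
\[
m_q(d\lambda,d\lambda')=\Tr\big[P(d\lambda)e^{-i\vec q\cdot\vec x}\tau_3P(d\lambda')\tau_3e^{i\vec q\cdot\vec x}\big].
\]
This measure is positive and symmetric, and it depends only on $q=|\vec q|$. Translation invariance gives $\Tr[P(d\lambda)VP(d\lambda')V]=\sum_q|\sigma_q|^2m_q$. Since $\{h_0,\tau_3e^{i\vec q\cdot\vec x}\}=-\tau_3(\vec\tau\cdot\vec q)e^{i\vec q\cdot\vec x}$, there are two sum rules,
\begin{equation}
\int_{\lambda'}m_q=\rho(d\lambda),\qquad \int_{\lambda'}(\lambda+\lambda')^2m_q=q^2\rho(d\lambda).
\label{sum}
\end{equation}

Below, $\lambda_<$ and $\lambda_>$ are the smaller and the larger of $|\lambda|$ and $|\lambda'|$. Also $\chi=\chi(\lambda/\Lambda)$, and a prime on a function means that its argument is $\lambda'$. If $E(\lambda)\ge|\lambda|$ is even and Lipschitz, with $E(0)>0$ when $b>0$, then
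\begin{equation}
\int m_q\frac{\chi^2\chi'^2}{E}=\int\rho\,\frac{\chi^4}{E}+O(q^2/\Lambda).
\label{cut}
\end{equation}
Indeed, the difference of the two integrals is $-\frac12\int m_q(\chi^2/E-\chi'^2/E')(\chi^2-\chi'^2)$. The integrand vanishes unless $\lambda_<<2\Lambda$ and $\lambda_>>\Lambda$. There it is $O\big((\lambda+\lambda')^2/[\Lambda^2E(\lambda_<)]\big)$, and (\ref{sum}) applies.

At $b=0$, with $h=h_0+V$, the limit (\ref{tdp}) is the usual proper-time expression
\begin{equation}
\Omega[\sigma]=\frac{\vev{\sigma^2}}{\pi g}+\int_0^\infty\frac{dt}{\sqrt\pi\,t^{3/2}}\Big[\Tr e^{-th^2}-\frac{1-t\vev{\sigma^2}}{2\pi t}\Big]-2\Tr(\nu-|h|)_++\frac{\nu^3}{3\pi}.
\label{proper}
\end{equation}
To see this, use $2|x|=\pi^{-1/2}\int_0^\infty t^{-3/2}(1-e^{-tx^2})dt$, and add and subtract $t\Tr(V_\Lambda^2e^{-th_0^2})$ under the integral. By (\ref{cut}), the subtracted term cancels the divergent part of $1/4G$. The operator $(h_0+V_\Lambda)^2-h_0^2=V_\Lambda^2+\chi\{h_0,V\}\chi$ is bounded uniformly in $\Lambda$, and its last term is off-diagonal in spinor space. Duhamel's expansion then bounds the remaining bracket by a constant times $\min(t,1)$, so the limit can be taken under the integral. The same argument, with zero modes omitted from the subtraction, shows that the limit exists at $b>0$.

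\subsection{The particular case of a constant condensate}

Put $c(\lambda)=1/\max(|\lambda|,\nu)$ and $\Gamma_0=\lim_{\Lambda\to\infty}\big[\frac\Lambda\pi\int_0^\infty\chi^4ds-\int\rho\,\chi^4c\big]$. At $b=0$ one has $\Gamma_0=\nu/2\pi$. Comparing the monotone sum over Landau levels with its integral gives $|\Gamma_0-\nu/2\pi|\le b/2\pi\nu$ at $b>0$. Since $\max(\sqrt{\lambda^2+M^2\chi^4},\nu)\le1/c+M^2\chi^4c/2$, we obtain
\begin{equation}
\Omega[M]\ge\frac{M^2}{\pi}\Big(\frac1g+\frac\nu2-\frac b{2\nu}\Big).
\label{const}
\end{equation}
Hence $M=0$ is the best constant at large $|\vec B|$ for every $g$ and every tilt. For $g<0$ and a perpendicular field this holds once $\nu|g|>2+e|g|/\mu_B$. So the threshold $e|g|/\mu_B\approx28$ for symmetry restoration, proposed in \cite{kz} on the basis of an extrapolation, does not exist.

Next, let $M>0$ solve the gap equation at $\nu=0$ and the given $b$, and suppose that $\nu\le M/2$. For $\Lambda>M$ we have $E=(h_0^2+M^2\chi^4)^{1/2}\ge2\nu$. For numbers $E\ge2\nu$ one has $2\max(|x|,\nu)\le E+x^2/E$. Integrate this against the positive measure $\Tr[P_{h_0+V_\Lambda}(dx)P_E(dE)]$ and use (\ref{cut}). The result is
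\[
\Omega[\sigma]-\Omega[M]\ge(\vev{\sigma^2}-M^2)\lim_{\Lambda\to\infty}\Big(\frac1{4G}-\int\rho\,\frac{\chi^4}{E}\Big)=0,
\]
because the limit is $\partial\Omega[M]/\partial M^2$. Thus \emph{the homogeneous broken phase is a global minimum whenever $\nu\le M/2$.}

\subsection{A lower bound in the general case}

Let $X=h_0-\nu$ have no zero modes, and denote its eigenvalues by $\xi_a$. The main tool of this paper is the inequality
\begin{equation}
\sum_\pm\Tr\big(|X\pm V_\Lambda|-|X|\big)\le\sum_{a,a'}|(V_\Lambda)_{aa'}|^2k_2(\xi_a,\xi_{a'}),\qquad
k_2(\xi,\xi')=\frac2{|\xi|+|\xi'|+2\sqrt{(\xi\xi')_+}} .
\label{key}
\end{equation}
Here $|V_{aa'}|^2$ stands for $\Tr(P_aVP_{a'}V)$, and the sums are integrals if the spectrum is continuous. All traces are finite because of the cutoff.

To prove (\ref{key}), let $\Pi=\theta(-X)$ and $Q_\pm=\theta(-X\mp V_\Lambda)-\Pi$, and put $D=Q_+-Q_-$ and $S=Q_++Q_-$. The left side equals $-2\Tr XS-2\Tr V_\Lambda D$. A difference of projectors satisfies
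\[
Q_\pm^2=\Pi^\perp Q_\pm\Pi^\perp-\Pi Q_\pm\Pi,\qquad \Pi^\perp Q_\pm\Pi^\perp\ge0\ge\Pi Q_\pm\Pi ,
\]
so that $\Tr XQ_\pm=\Tr|X|Q_\pm^2$. This identity is due to \cite{bbhs}, and it was applied to the Fermi sea in \cite{flls}. With ${\cal A}=(|\xi_a|+|\xi_{a'}|)/2$ it gives
\[
2\Tr XS=\sum\big(|D_{aa'}|^2+|S_{aa'}|^2\big){\cal A}.
\]
The additional step is to use both signs of $V$ together. Put ${\cal G}=\sqrt{(\xi_a\xi_{a'})_+}\le{\cal A}$. Then
\[
\sum\big(|S_{aa'}|^2-|D_{aa'}|^2\big){\cal G}=4\sum_{p=\Pi,\Pi^\perp}\Tr\big(|X|^{1/2}pQ_+p\,|X|^{1/2}pQ_-p\big)\ge0,
\]
since $pQ_+p$ and $pQ_-p$ have the same sign. Therefore $2\Tr XS\ge\sum|D_{aa'}|^2({\cal A}+{\cal G})$. Completing the square in $D$ gives (\ref{key}).

Second order perturbation theory has the form of the right side of (\ref{key}) with the kernel $k_1=\theta(-\xi\xi')k_2$. Put $\xi=\lambda-\nu$ and $\xi'=\lambda'-\nu$. By (\ref{cut}), the renormalized forms of the two kernels are
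\begin{equation}
\Gamma_i(q)=\Gamma_0+\int m_q\,d_i,\qquad d_i=\tfrac12(c+c')-k_i,\qquad i=1,2 .
\label{Gam}
\end{equation}
These integrals converge at large energies, since for $\lambda_>>4\nu$
\begin{equation}
|d_i|\le C(\lambda+\lambda')^2c(\lambda_<)/\lambda_>^2 .
\label{tail}
\end{equation}
Indeed, if $\lambda\lambda'<0$ and $\lambda_<>\nu$, then $d_i=(\lambda+\lambda')^2/[2\lambda_<\lambda_>(\lambda_<+\lambda_>)]$. Otherwise $|\lambda+\lambda'|\ge3\lambda_>/4$ and $|d_i|\le Cc(\lambda_<)$. By (\ref{sum}), the region $\lambda_>>R\ge4\nu$ contributes at most $Cq^2/R$, uniformly in $b\le C\nu^2$. We conclude that, for a condensate of any amplitude,
\begin{equation}
\Omega[\sigma]\ge\sum_q|\sigma_q|^2\Big[\frac1{\pi g}+\Gamma_2(q)\Big].
\label{lower}
\end{equation}

\section{Phase structure at $B_\perp=0$}

In this case (\ref{tdp}) is also the TDP of the ordinary GN model at chemical potential $\nu$.

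\subsection{Global stability of the symmetric phase}

The function $\Gamma_1$ is the known two-point function of the symmetric phase \cite{buballa,pannullo}. With $a=2\nu/q$,
\begin{equation}
\Gamma_1(q)=\frac q{2\pi}\Phi(a),\qquad \Phi(a)=a+\theta(1-a)\arccos a\ \ge\ \max(a,1).
\label{G1}
\end{equation}
Thus $\Gamma_1\ge\nu/\pi$, with equality for $q\le2\nu$. We now show that $\Gamma_2\ge\Gamma_1/6$.

For plane waves, the squared matrix element of $\tau_3$ is $(1\mp\cos\vartheta)/2$. Here $\vartheta$ is the angle between the momenta, and the upper sign refers to states in the same band. In the elliptic coordinates $u=\lambda-\lambda'$, $v=\lambda+\lambda'$ this gives
\[
m_q=\frac{du\,dv}{8\pi^2}\sqrt{\frac{q^2-u^2}{v^2-q^2}}\qquad\mbox{for }|u|<q<|v|\mbox{ or }|v|<q<|u| ,
\]
and $m_q=0$ elsewhere. Measure $u$ and $v$ in units of $q$, and put $s=v-a$. The difference $k_2-k_1$ is supported in $|u|<|s|$, where it equals $k=2/(|s|+\sqrt{s^2-u^2})$. Hence
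\[
\Gamma_1-\Gamma_2=\frac q{4\pi^2}(I_++I_-+I_0),\qquad
I_\pm=\int_{\pm v>1}\frac{J(s)\,dv}{\sqrt{v^2-1}},\qquad I_0=\int_{-1}^1\frac{J_0(s)\,dv}{\sqrt{1-v^2}},
\]
where
\[
J=\int_0^{\min(1,|s|)}\sqrt{1-u^2}\,k\,du,\qquad J_0=\theta(|s|-1)\int_1^{|s|}\sqrt{u^2-1}\,k\,du .
\]

For $|s|\le1$ we have $J\le\int_0^{|s|}k\,du=\pi-2$. For $|s|\ge1$ the inequality $\sqrt{s^2-u^2}\ge|s|\sqrt{1-u^2}$ gives $J\le(4-\pi)/|s|$. This majorant of $J$ decreases with $|s|$. By the rearrangement inequality, with $r=v-1$,
\[
I_+\le\int_0^2\frac{(\pi-2)\,dr}{\sqrt{r(r+2)}}+\int_2^\infty\frac{2(4-\pi)\,dr}{r\sqrt{r(r+2)}}
=(\pi-2)\,{\rm arccosh}\,3+2(4-\pi)(\sqrt2-1)<2.724 .
\]

Next, $I_-\le(4-\pi)\int_0^\infty dt/(\cosh t+a)$. The integral is at most 1 for $a\ge1$. For $a=\cos\theta$ it equals $\theta/\sin\theta$, which is at most $\theta+\cos\theta=\Phi(a)$ because $\theta\le\tan\theta$.

Finally, $\sqrt{u^2-1}\le u\sqrt{1-s^{-2}}$ and $\int_0^{|s|}uk\,du=2(1-\ln2)|s|$. So $J_0\le2(1-\ln2)\min(|s|,s^2/2)$. It follows that $I_0\le0.965(a^2+\frac12)$ for all $a$, and $I_0\le1.929a$ for $a\ge1$.

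Adding the estimates, $I_++I_-+I_0$ is at most
\[
5.031\,\Phi\quad(a\le1),\qquad 3.583+0.965(a^2+\tfrac12)\quad(1\le a\le2),\qquad 3.583+1.929a\quad(a\ge2).
\]
In each case this is below $5.2\,\Phi<\frac{5\pi}3\Phi$. Therefore
\begin{equation}
\Gamma_2(q)\ge\frac16\Gamma_1(q)\ge\frac\nu{6\pi},\qquad
\Omega[\sigma]\ge\frac{\vev{\sigma^2}}\pi\Big(\frac1g+\frac\nu6\Big).
\label{sixth}
\end{equation}
Thus \emph{at $B_\perp=0$ the state $\sigma=0$ is the unique ground state if $g>0$, or if $g<0$ and $\nu>6M_0$.}

\subsection{The soliton crystal at $g<0$}

We set $M_0=1$. The minimum of $\Omega$ over constants is $-[\max(\nu,1)^3-\nu^3]/3\pi$ \cite{kz}.

The operator $h^2$ is $-\Delta$ plus a matrix potential with eigenvalues $\sigma^2\pm|\nabla\sigma|$. The Golden--Thompson inequality $\Tr e^{Y+Z}\le\Tr e^Ye^Z$ \cite{gt} therefore gives
\[
\Tr e^{-th^2}\le\frac1{4\pi t}\sum_\pm\big\langle e^{-t(\sigma^2\pm|\nabla\sigma|)}\big\rangle .
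\]
Suppose that $\sigma>0$ and $|\nabla\sigma|\le\sigma^2$. The $t$-integral in (\ref{proper}) is then at most $\frac1{3\pi}\sum_\pm\vev{(\sigma^2\pm|\nabla\sigma|)^{3/2}}$. Since $(1+x)^{3/2}+(1-x)^{3/2}\le2+x^2$ for $|x|\le1$,
\begin{equation}
\Omega[\sigma]\le\Big\langle U(\sigma)+\frac{|\nabla\sigma|^2}{3\pi\sigma}\Big\rangle-2\Tr(\nu-|h|)_++\frac{\nu^3}{3\pi}.
\label{GT}
\end{equation}

Consider first a single well, $\sigma^2=1-W$, and a normalized trial function $\psi$:
\[
W=w\Big(1+\frac{w\vec x^{\,2}}{12}\Big)^{-4},\qquad \psi=\sqrt{W/4\pi},\qquad w=\frac1{10}.
\]
The condition $|\nabla\sigma|\le\sigma^2$ holds. The integrals over the plane are
\[
\int W^2=\frac{12\pi w}7,\qquad \int W^3=\frac{12\pi w^2}{11},\qquad \int|\nabla W|^2=\frac{8\pi w^2}9,\qquad \int|\nabla\psi|^2=\frac w5 .
\]
Taylor's formula gives $\pi[U(\sigma)-U(1)]\le W^2/4+W^3/[24(1-w)^{3/2}]$. Hence
\[
{\cal E}\equiv\int\Big[U(\sigma)-U(1)+\frac{|\nabla\sigma|^2}{3\pi\sigma}\Big]\le\frac{3w}7+\Big(\frac1{22}+\frac2{27}\Big)\frac{w^2}{(1-w)^{3/2}} .
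\]
In each of the two spinors $(\psi,0)$ and $(0,\psi)$, the mean value of $h^2$ is $\epsilon^2=1+w/5-3w/7$. So $\epsilon\le1-4w/35$, and
\begin{equation}
{\cal E}+4\epsilon\le4-\frac w{35}+\Big(\frac1{22}+\frac2{27}\Big)\frac{w^2}{(1-w)^{3/2}}<3.9986 .
\label{bind}
\end{equation}

Now truncate $W$ and $\psi$ smoothly at a radius so large that ${\cal E}+4\epsilon<3.9986$ still holds, and renormalize $\psi$. Repeat the well periodically, without overlaps, with cell area ${\cal S}$. The function $(\nu-\sqrt x)_+$ is convex and nonnegative. Peierls' inequality, applied to the two trial spinors in each cell, gives $\Tr(\nu-|h|)_+\ge2(\nu-\epsilon)/{\cal S}$. Then (\ref{GT}) becomes
\[
\Omega[\sigma]\le\frac{\nu^3-1}{3\pi}-\frac{4\nu-3.9986}{\cal S}.
\]
This is strictly below the minimum over constants for $0.9997\le\nu\le1$, and by continuity also slightly above $\nu=1$. Thus \emph{there is a number $\nu_*>M_0$ such that the ground state is inhomogeneous for $0.9997M_0\le\nu<\nu_*$.} The interval is only what this trial function certifies.

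The conclusion persists at small temperatures $T>0$. The thermal term $-2T\sum_\pm\Tr\ln(1+e^{-||h|\pm\nu|/T})$ is negative for the crystal, and for constants it tends to zero uniformly in $M$.

The binding comes from the term $-w/35$ in (\ref{bind}). For shallow wells, the stiffness $W^2/4\pi$ of the Dirac sea exactly balances the semiclassical binding energy of the fermions, which is why the homogeneous TDP is flat at $\nu=M_0$. However, in two dimensions a well with a single bound state binds more strongly than the semiclassical estimate predicts. This is known from the theory of Lieb--Thirring inequalities \cite{lt,fgl}. A well of this kind is not reached by one-dimensional modulations or by second order perturbation theory.

\section{Phase structure at $B_\perp\ne0$}

Let $\varepsilon_n=\sqrt{2nb}$ be the Landau level nearest to $\nu$, and suppose that $n\ge1$. Put
\[
\delta=|\nu-\varepsilon_n|,\qquad \omega=\varepsilon_{n+1}-\varepsilon_n .
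\]
The ratio $\omega\nu/b$ is bounded above and below, and it tends to 1 as $n\to\infty$. All other levels are at least $\omega/2$ away from $\nu$.

\subsection{Form factors and the limit of high Landau levels}

In the oscillator basis the $n$th level has the spinor $(|n\rangle,|n-1\rangle)/\sqrt2$. The operator $e^{i\vec q\cdot\vec x}$ is a guiding-center factor times a displacement operator $D(\alpha)$, with $|\alpha|^2=z\equiv q^2/2b$. Its diagonal elements are $\langle n|D(\alpha)|n\rangle=\ell_n(z)\equiv e^{-z/2}L_n(z)$. So the weight of $m_q$ at $\lambda=\lambda'=\varepsilon_n$ is $(b/2\pi)f_n(z)^2$, where
\begin{equation}
f_n(z)=\tfrac12[\ell_n(z)-\ell_{n-1}(z)],\qquad F_n\equiv\max_{z\ge0}|f_n(z)|>0 .
\label{F}
\end{equation}
Note that $f_n(0)=0$. A constant mass does not shift the level in first order, but a modulated mass does.

We use the standard estimates \cite{aw}, in which ${\cal N}=4n+2$:
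\[
|\ell_n(z)|\le C\left\{\begin{array}{ll}
\min\{1,({\cal N}z)^{-1/4}\},& z\le{\cal N}/2,\\
{\cal N}^{-1/4}({\cal N}^{1/3}+|z-{\cal N}|)^{-1/4},\quad&{\cal N}/2\le z\le3{\cal N}/2,\\
e^{-z/C},& z\ge3{\cal N}/2 .
\end{array}\right.
\]
They imply $|\ell_n(z)|\le C(nz)^{-1/6}$ for all $z>0$. Also, $f_n^2\le z/4n$ by (\ref{sum}). Using this for $z\le n^{1/3}$ and the displayed estimates for $z\ge n^{1/3}$, we get $F_n\le Cn^{-1/3}$. The Airy asymptotics \cite{szego} gives $f_n(4n)\sim(-1)^n(2n)^{-1/3}{\rm Ai}(0)$. Hence
\begin{equation}
C^{-1}n^{-1/3}\le F_n\le Cn^{-1/3}.
\label{Fn}
\end{equation}
For $z\ge(4+\eta)n$ with fixed $\eta>0$ one has $f_n=O(n^{-1/2})$. So the maximum in (\ref{F}) is attained at a momentum $q_n\le(2+o(1))\nu$.

Let $\tilde\Gamma_i$ be the function (\ref{Gam}) with $k_i$ set to zero at the single point $\lambda=\lambda'=\varepsilon_n$. Note that $\tilde\Gamma_1=\Gamma_1$. We need its behavior as $n\to\infty$. In the rest of this subsection $\nu=1$, so this is the limit $b\to0$.

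\underline{\bf The neighborhood of the Fermi level.} Let $S_\eta$ be the square $|\xi|,|\xi'|\le\eta$, with $\omega/2\le\eta\le1/2$. We claim that, uniformly in $q$,
\begin{equation}
m_q(S_\eta)\le C\eta^{9/7}.
\label{holder}
\end{equation}
The levels $j$ with $|\lambda_j-1|\le\eta$ have total weight at most $C\eta$. For such a level, let $p_j$ be the probability that the operator $\tau_3e^{i\vec q\cdot\vec x}$ takes it to an energy in the same interval. By (\ref{sum}), $p_j\le q^2$.

For a second bound, consider the distribution of $h_0^2/2b$ in the final state. With $\hat n$ the oscillator number operator, $D(\alpha)^\dagger e^{it\hat n}D(\alpha)$ equals $D(\alpha e^{it}-\alpha)e^{it\hat n}$ up to a phase. So the characteristic function of this distribution obeys
\[
|\varphi(t)|\le\tfrac12\big(|\ell_j|+|\ell_{j-1}|\big)\big(4z\sin^2\tfrac t2\big)\le C(q|t|/b)^{-1/3},\qquad|t|\le\pi .
\]
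By Esseen's inequality \cite{esseen}, the probability of an interval of length $l$ is at most $Cl\int_{-1/l}^{1/l}|\varphi|\,dt$. Taking $l=2\eta/b$ gives $p_j\le C(\eta/q)^{1/3}$. Since $\min\{q^2,(\eta/q)^{1/3}\}\le\eta^{2/7}$, (\ref{holder}) follows.

Now $k_i\le2/\max(|\xi|,|\xi'|)$, and this maximum is at least $\omega/2$ except at the omitted point. Summing (\ref{holder}) over dyadic values of $\eta$, we find
\begin{equation}
\int_{S_\eta\setminus\{(\varepsilon_n,\varepsilon_n)\}}\frac{m_q}{\max(|\xi|,|\xi'|)}\le C\eta^{2/7}.
\label{near}
\end{equation}

\underline{\bf Bounded momenta.} Suppose that $b\to0$ and $q\to\bar q<\infty$. The operators $\pi_1,\pi_2$ form a canonical pair with Planck constant $b$. The measure $m_q$ is determined by traces of products of functions of $h_0$ and of $h_0+\vec\tau\cdot\vec q$. By the semiclassical Weyl law, it converges weakly on compact sets to the $b=0$ measure at $\bar q$.

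Outside $S_\eta$ the functions $d_i$ are bounded. They are continuous except on the lines $\xi\xi'=0$, which have zero limiting measure. The contributions of $S_\eta$ and of large energies are uniformly small by (\ref{near}) and (\ref{tail}). Therefore
\begin{equation}
\tilde\Gamma_i(q)\to\Gamma_i(\bar q)\big|_{b=0}.
\label{conv}
\end{equation}

\underline{\bf Large momenta.} For $\lambda_>>9$ one has $d_2\ge0$. If $\lambda_<\le2$, this follows from $k_2\le\frac14\le\frac12(c+c')$. If $\lambda_<>2$, it follows from $k_2\le2/(|\lambda|+|\lambda'|)\le\frac12(c+c')$.

Let $P$ and $P'$ project onto $|h_0|\le9$ and $|h_0+\vec\tau\cdot\vec q|\le9$. Sandwiching $(h_0+\vec\tau\cdot\vec q)^2=h_0^2+2\vec q\cdot\vec\pi+q^2$ between them gives $q^2\|P'P\|\le C(1+q)$. So the measure of the square $\lambda_>\le9$ tends to zero as $q\to\infty$. Together with (\ref{near}), this gives $\liminf\tilde\Gamma_2\ge1/2\pi$ when $b\to0$ and $q\to\infty$.

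\subsection{Stability between the Landau levels}

Let $\beta_n$ be the infimum of $\pi\tilde\Gamma_2(q)/\nu$ over all $q$, and over all $\nu$ whose nearest level is $\varepsilon_n$. By scaling, $\beta_n$ depends only on $n$. It is finite, because $d_2\ge0$ outside a fixed square and $k_2\le4/\omega$ away from the omitted point. The two limits just considered, together with (\ref{sixth}), give $\liminf_{n\to\infty}\beta_n\ge1/6$.

At the omitted point $k_2=1/2\delta$. Restoring it in (\ref{lower}), we obtain
\[
\Omega[\sigma]\ge\frac{\vev{\sigma^2}}\pi\Big(\frac1g+\beta_n\nu-\frac{bF_n^2}{4\delta}\Big).
\]
Thus \emph{$\sigma=0$ is the unique ground state if}
\begin{equation}
\delta\,\Big(\frac1g+\beta_n\nu\Big)>\frac14\,bF_n^2 .
\label{sym}
\end{equation}

\subsection{Magnetic catalysis of an inhomogeneous condensate}

Take $\sigma=A\cos(q_nx_1)$ with $A\le\omega/(8n^{1/4})$, and suppose that $\delta\le\omega/8$. The Landau levels of $h_0\pm V_\Lambda$ broaden into bands of half-width at most $A$, each of weight $b/2\pi$.

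Let $\nu_0=\varepsilon_n+\kappa\omega/2$, where the sign $\kappa=\pm1$ puts $\nu_0$ on the same side of $\varepsilon_n$ as $\nu$. The function $|\lambda-\nu|-|\lambda-\nu_0|$ is constant on every band except the $n$th. On that band it is a constant plus $2(\kappa(\lambda-\varepsilon_n)-\delta)_+$. Hence
\begin{equation}
\Omega[\sigma]=\Omega[\sigma]\big|_{\nu_0}-2\sum_\pm\Tr(\kappa H_\pm-\delta)_+ ,
\label{split}
\end{equation}
where $H_\pm$ is the restriction of $h_0\pm V_\Lambda-\varepsilon_n$ to its $n$th band. The estimates below are uniform in $\Lambda$.

At $\nu_0$ there is a gap, and perturbation theory converges. The fermionic sum in (\ref{tdp}) equals
\[
\frac1\pi\int_{-\infty}^\infty d\zeta\ {\rm Re}\Tr\ln(1-K^2),\qquad K=V_\Lambda(h_0-\nu_0-i\zeta)^{-1},\qquad\|K\|\le\tfrac14 .
\]
By H\"older's inequality, the terms beyond $K^2$ contribute at most $CA^4\int\rho\,|\lambda-\nu_0|^{-3}\le C\nu A^4/\omega^2$. So
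\[
\Omega[\sigma]\big|_{\nu_0}\le\frac{A^2}2\Big[\frac1{\pi g}+\Gamma_1(q_n)\big|_{\nu_0}\Big]+C\nu A^4/\omega^2 .
\]
By (\ref{conv}), (\ref{G1}) and $q_n\le(2+o(1))\nu$, we have $\Gamma_1(q_n)|_{\nu_0}=(1+o(1))\nu/\pi$ as $n\to\infty$.

By degenerate perturbation theory \cite{kato}, $H_\pm$ is unitarily equivalent to an operator on the range of the projector $P_n$ of the $n$th level,
\[
\pm P_nVP_n+H_2+O(A^3/\omega^2),\qquad H_2=\sum_{j\ne n}\frac{P_nV_\Lambda P_jV_\Lambda P_n}{\varepsilon_n-\lambda_j},
\]
where the error is in operator norm. The error contributes $O(\nu A^3/\omega)$ to the trace. For each $n$ we have $\Tr|H_2|\le C\nu A^2$, and in fact $\Tr|H_2|=o(\nu A^2)$ as $n\to\infty$. To see this, use (\ref{near}) at $\nu=\varepsilon_n$ for the levels with $|\lambda_j-\varepsilon_n|\le\eta\nu$. These give at most $C\eta^{2/7}\nu A^2$, and the other levels give at most $CbA^2/\eta\nu$.

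Up to a sign, $P_nVP_n=AF_n\cos(q_nY)$, where the guiding-center coordinate $Y$ is uniformly distributed. Let $p$ project onto the third of each period in which $\pm\kappa P_nVP_n\ge AF_n/2$. Then
\[
\Tr\big[p\,(\pm\kappa P_nVP_n-\delta)\big]=\frac b{2\pi}\Big(\frac{\sqrt3}{2\pi}AF_n-\frac\delta3\Big).
\]
Using $\Tr Z_+\ge\Tr pZ$ in (\ref{split}), we arrive at
\begin{equation}
\Omega[\sigma]\le\frac{A^2}{2\pi}\Big(\frac1g+\alpha_n\nu\Big)-\frac{\sqrt3}{\pi^2}\,bF_nA+\frac{2b\delta}{3\pi}.
\label{stripe}
\end{equation}
Here the numbers $\alpha_n\ge1$ absorb all the error terms. They depend only on $n$, and $\alpha_n\to1$.

Suppose that $1/g\ge-\nu/6$, which includes every $g>0$. The right side of (\ref{stripe}) is minimal at $A=\sqrt3\,bF_n/[\pi(1/g+\alpha_n\nu)]$. The minimum is negative if
\begin{equation}
\delta\,\Big(\frac1g+\alpha_n\nu\Big)<\frac9{4\pi^2}\,bF_n^2 .
\label{inh}
\end{equation}
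By (\ref{Fn}), this $A$ and any $\delta$ obeying (\ref{inh}) satisfy the assumed restrictions for large $n$. For the finitely many other $n$ we ensure the restrictions by increasing $\alpha_n$.

Finally, $\delta\le\omega/8$ implies $b<2\nu^2/3$. So by (\ref{const}) no constant has a negative TDP. Thus \emph{for every $n\ge1$ and $1/g\ge-\nu/6$, the ground state is inhomogeneous in the window (\ref{inh}).}

\subsection{Dependence on the field and numerical estimates}

\underline{\bf Increasing the field.} Fix any $g$ and any angle $\phi<90^\circ$ between $\vec B$ and the normal to the plane. The resonances $\nu=\varepsilon_n$ occur at the equally spaced fields
\begin{equation}
|\vec B|_n=\frac{2ne\cos\phi}{\mu_B^2}.
\label{Bn}
\end{equation}
As $n\to\infty$ we have $1/g\nu\to0$. By (\ref{inh}) the ground state is inhomogeneous for $\delta/\omega<(9/4\pi^2-o(1))F_n^2$. By (\ref{sym}) it is symmetric for $\delta/\omega>(3/2+o(1))F_n^2$. In view of (\ref{Fn}), the broken phase occupies a fraction of order $n^{-2/3}$ of each period.

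\underline{\bf Tilting the field.} At fixed $|\vec B|$ and $1/g>-\nu/6$, the same alternation takes place around the points $eB_\perp=\nu^2/2n$. These are the points at which the magnetization of the symmetric phase was found to jump in \cite{kz}. Each jump lies inside a window in which that phase is not the ground state.

\underline{\bf Weak coupling.} At fixed $n$ and $g\nu\to0_+$, the edge of the window lies between $0.227\,gbF_n^2$ and $(0.25+o(1))\,gbF_n^2$. For example, $F_1=\exp(-1)$, attained at $q^2=4b$.

\underline{\bf Laboratory fields.} For a Fermi velocity of $10^6$ m/s, $\varepsilon_n\approx36\sqrt{nB_\perp/{\rm T}}$ meV. For a Land\'e factor $g_S$, $\nu\approx0.029\,g_S|\vec B|/{\rm T}$ meV. With $g_S=2$ and $|\vec B|=30$ T, the windows are centered at $B_\perp\approx2.3/n$ mT. With the value $g_S=200$ discussed in \cite{kz} and $|\vec B|=10$ T, they are centered at $B_\perp\approx2.5/n$ T. These estimates neglect disorder and long-range forces.

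\section{Summary and conclusions}

We have studied the renormalized large-$N$ TDP of the GN model with Zeeman interaction over all smooth static periodic condensates. The results are as follows.

i) At $B_\perp\ne0$ and $1/g\ge-\nu/6$, the ground state is inhomogeneous in the window (\ref{inh}) around each Landau level $n\ge1$. In particular, a magnetic field breaks chiral symmetry at every $g>0$, including the range $0<g<g_c=2\mu_B/e$ in which no constant condensate forms \cite{kz}.

ii) Under the condition (\ref{sym}), the symmetric state is the unique ground state. Hence, for every $g$ and every tilt with $B_\perp\ne0$, symmetric and inhomogeneous phases alternate infinitely often as $|\vec B|\to\infty$. The windows are centered at the fields (\ref{Bn}) and have relative width of order $n^{-2/3}$. So the restoration found in \cite{kz} holds for a set of fields of asymptotic density one, but never for all sufficiently large fields.

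iii) At $B_\perp=0$ and $g<0$, the ground state is inhomogeneous in an interval around $\nu=M_0$, also at small nonzero temperature. The renormalized (2+1)-dimensional GN model at finite chemical potential therefore has an inhomogeneous phase, which the tests of \cite{urlichs,narayanan,buballa,pannullo} do not detect.

iv) At $B_\perp=0$ the symmetric state is the unique ground state for $1/g+\nu/6>0$. At any $B_\perp$, the homogeneous broken state of mass $M$ is a global minimum for $\nu\le M/2$.

Our bounds do not locate the phase boundaries exactly. They also do not determine the optimal lattice, since the stripes and solitons used above are trial states. These questions and the $1/N$ corrections remain open.

\end{document}
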